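# Conductance of a Single-mode Electron Waveguide with Identical Rough Boundaries of Finite Slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron transport is studied in a single-mode 2D strip whose two edges follow the same random profile. The existing theory of this strip requires mild slopes and a small Fresnel parameter. Here both requirements are removed for profiles of small random curvature, and the slope may take any value at which the channel stays open. The Helmholtz problem is reduced exactly to a causal one-dimensional system. The localization length is found explicitly, with an error bound valid for every strip length. The limiting conductance distribution is also found, and in general it violates one-parameter scaling. For mild slopes the fourth-order law is proved for non-Gaussian roughness, and the evanescent modes are summed in closed form. The sum cancels the previously predicted enhancement of scattering by small-scale asperities.

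## I. Introduction

A narrow conductor with rough edges and one open mode behaves as a one-dimensional disordered system. With one rough edge, its backscattering rate $L_0^{-1}$ is quadratic in the r.m.s. asperity height $\sigma$ [1]. Makarov and Tarasov [2] considered completely correlated boundaries (CCB), for which this contribution vanishes. By perturbation theory for Gaussian roughness they obtained a rate $L_b^{-1}\propto\sigma^4$, and conductance moments depending only on $L/L_b$. Their conditions were

$$(\sigma/R_c)^2\ll1,\qquad \sigma^2/R_cd\ll1, \tag{1}$$

where $R_c$ is the correlation radius and $d$ the strip width.

This by-slope, or square-gradient, mechanism was developed perturbatively in Refs. [3–5] and compared with experiments and numerics in Refs. [6,7]. Ref. [8] treats sharp asperities by an effective-potential method, but for mirror-symmetric edges and $\sigma\ll d$. The diffusion limits of Refs. [9,10] concern small boundary fluctuations and effects of order $\sigma^2$. Rigorous localization estimates for randomly deformed strips [11,12] concern the bottom of the spectrum. To our knowledge, the localization length of a CCB strip has not been found outside the range (1), and no error bound has been given inside it.

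In this paper we treat profiles that violate both conditions (1), using the curvature of the edges as the small parameter. The localization length is then comparable with $R_c$, and this changes the conductance statistics. The same method covers mild slopes. There it proves the formula of Ref. [2] in a more general form and corrects a conclusion drawn from it.

The tools are classical: invariant imbedding, phase-amplitude variables [13,14], stochastic averaging [15,16], and exponentially weighted spaces [17]. The new elements are the exact reduction of Sec. III and the results that follow from it.

## II. Formulation of the problem

The strip occupies the region $\xi(x)<z<\xi(x)+d$, $0\le x\le L$. At both ends it is continued along its tangents by straight leads. The wave function obeys $(\Delta+k^2)\psi=0$ and vanishes on the edges. We take units with $d=\pi$, so that the single-mode condition is $1<k<2$, and put $k_1=\sqrt{k^2-1}$. The conductance, in units of $e^2/\pi\hbar$, is the transmission probability $T(L)$.

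A straight piece of slope $s=\xi'$ has the true width $\pi/\sqrt{1+s^2}$. Its channel is open only if $|s|<k_1$. Our only restriction on the size of the slope is

$$|s(x)|\le s_*<k_1 . \tag{2}$$

Depending on $k$, this admits inclinations approaching $60^\circ$. Two classes of profiles will be considered.

**Model A (finite slopes).** Let $\nu(x)$ be a bounded continuous stationary process with zero mean and spectrum $S(q)=\int\langle\nu(x)\nu(0)\rangle e^{iqx}dx$. Put

$$s=F(Z),\qquad Z'=\delta\,A(Z)\,\nu(x)+\delta^2B(Z),\qquad \delta\ll1 . \tag{3}$$

Here $Z$ is a finite-dimensional vector. The functions $A,B,F$ are smooth and bounded with all their derivatives, and $|F|\le s_*$. The noise has a finite memory $r$: for $x\ge0$, its values on $[x+r,\infty)$ are independent of the pair formed by $Z(0)$ and the noise on $(-\infty,x]$. The curvature is of order $\delta$, and the slope changes by a finite amount over a length of order $\delta^{-2}$.

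**Model B (mild slopes).** Here $s=\varepsilon\zeta(x)$ with $\varepsilon\ll1$. The process $\zeta$ is stationary and continuously differentiable, has a finite memory $r$, and is bounded together with $\zeta'$. Its statistics are otherwise arbitrary.

We write $\lambda=\delta$ in Model A, $\lambda=\varepsilon^2$ in Model B, and $\ell=\ln^2\lambda$. The symbol $\tilde O(\lambda^n)$ denotes a quantity bounded by $C\lambda^n\ell^C$ for small $\lambda$. Constants may depend on $k$, $s_*$ and the data of the model, but not on $\lambda$, $L$ or the realization.

Introduce $y=z-\xi(x)-\pi/2$, the derivative $D_s=\partial_x-s\partial_y$, and the bilinear form

$$E_s(\psi_1,\psi_2)=\int_{-\pi/2}^{\pi/2}\left(D_s\psi_1D_s\psi_2+\partial_y\psi_1\partial_y\psi_2-k^2\psi_1\psi_2\right)dy .$$

The wave equation, written $\mathcal L_s\psi=0$, states that $\int E_s(\psi,\chi)\,dx=0$ for all test functions $\chi$.

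Let $\psi_1,\psi_2$ be solutions for two slope functions $s_1,s_2$. Test each equation with the other solution multiplied by a function of $x$. This gives

$$\{\psi_1,\psi_2\}:=\int(\psi_1D_{s_2}\psi_2-\psi_2D_{s_1}\psi_1)\,dy,\qquad
\frac{d}{dx}\{\psi_1,\psi_2\}=(E_{s_2}-E_{s_1})(\psi_1,\psi_2). \tag{4}$$

At constant slope the propagating modes are

$$e_s^\pm=\frac{\cos y}{\sqrt{\pi m}}\,e^{\pm i(px+msy)},\qquad g=1+s^2,\quad m=\sqrt{\frac{k_1^2-s^2}{g}},\quad p=gm . \tag{5}$$

Their Wronskians $J_{jl}=\{e^j_s,e^l_s\}$ are $J_{-+}=-J_{+-}=i$ and $J_{\pm\pm}=0$. The closed modes $n\ge2$ have the exponents $\sqrt{g(n^2g-k^2)}\ge\sqrt{4-k^2}$. We fix a number $0<\mu<\sqrt{4-k^2}$.

## III. Exact one-dimensional equations

Cut the strip at a point $x$ and attach the right lead there. The slope $s^x(t)$ of this waveguide equals $s(t)$ on $[0,x]$ and is continued by constants outside.

Appendix A shows that for small $\lambda$ there are unique solutions $\psi_x^\pm$ with the following behaviour, up to decaying closed modes. In the right lead $\psi_x^l$ equals $e^l_{s(x)}(t-x,y)$, and in the left lead it equals $\sum_jN_{jl}(x)e^j_{s(0)}$.

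The two solutions are complex conjugates, and Eq. (4) gives $N^{\mathsf T}JN=J$. Thus $M=N^{-1}\in SU(1,1)$ is the exact transfer matrix, with $M(0)=1$ and $T=|M_{11}|^{-2}$.

To differentiate $N$, take $x_1>x$ and consider $\{\psi^j_x,\psi^l_{x_1}\}$ as a function of $t$. For $t\le x$ it is constant and equals $[N^{\mathsf T}(x)JN(x_1)]_{jl}$. On $[x,x_1]$ it changes by $o(x_1-x)$, because the two slopes differ by $O(x_1-x)$ there.

On $[x_1,\infty)$ we integrate Eq. (4) and subtract the same identity for the two lead modes. The terms at infinity cancel. Letting $x_1\to x$ and using the continuity of $\psi_x^l$ in $x$, we obtain

$$(N^{\mathsf T}JN')_{jl}=ijp\,J_{jl}+s'(x)\,(C_{jl}-H_{jl}),\qquad j,l=\pm1. \tag{6}$$

Here $C_{jl}=\partial_{\tilde s}\{e_s^j,e^l_{\tilde s}\}$ is taken at $\tilde s=s=s(x)$ in the cross-section where the longitudinal argument is zero, and

$$H_{jl}(x)=\int_x^\infty\left[\dot E(\psi^j_x,\psi^l_x)-\dot E(e^j,e^l)\right]dt,\qquad \dot E=\partial_sE_s\big|_{s=s(x)}, \tag{7}$$

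with $e^j$ the modes of the right lead. This integral converges exponentially.

The coefficients $C_{jl}$ are elementary. Applying $D_s$ to the mode (5) replaces $\cos y$ by $\pm im\cos y+s\sin y$. Hence

$$\{e_s^-,e^+_{\tilde s}\}=\frac{i(m+\tilde m)}{2\sqrt{m\tilde m}}+O\big((\tilde s-s)^2\big),$$

so that $C_{-+}=0$. In the same way

$$C_{++}=\frac1{\pi m}\int e^{2imsy}\left(i\frac{dm}{ds}\cos^2y+\sin y\cos y\right)dy
=\frac{i}{\pi m}\left(\frac{dm}{ds}+ms\right)\frac{\sin\pi ms}{2ms(1-m^2s^2)} .$$

From $m^2=k^2/g-1$ one has $dm/ds+ms=-s(1-m^2s^2)/(gm)$. Therefore $C_{++}=-ic(s)$ and $C_{--}=ic(s)$, where

$$c(s)=\frac{s}{2(k_1^2-s^2)}\,\frac{\sin\pi ms}{\pi ms}. \tag{8}$$

Since $N^{-1}N'=J\,N^{\mathsf T}JN'$, Eq. (6) becomes

$$M'=\begin{pmatrix}i\omega&\rho\\ \rho^*&-i\omega\end{pmatrix}M,\qquad
\omega=p(s)-s'H_{-+},\qquad \rho=-s'\,[c(s)+iH_{--}]. \tag{9}$$

Equation (9) is exact, and its coefficients depend only on the profile to the left of $x$. The closed modes enter through $H$, which has three properties proved in Appendix A.

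**(i)** Changing the slope to the left of $x-\ell$ changes $H(x)$ by $O(e^{-\mu\ell/2})$.

**(ii)** If $s'=O(\delta)$, then

$$H(x)=\int_0^\infty K(s(x),t)\,[s^x(x-t)-s(x)]\,dt+O(\delta^2). \tag{10}$$

The kernel is nonrandom, and $e^{\mu t/2}K(s,t)$ is bounded in $L^2(dt)$ with all its $s$-derivatives.

**(iii)** If $s=\varepsilon\zeta$, Eq. (10) holds with the kernel $K(0,t)$ and the remainder $O(\varepsilon^3)$.

## IV. Two-scale averaging

In both models $\rho=O(\lambda)$, and for $x\ge\ell$ the coefficients can be brought to the form

$$\rho=\lambda\rho_1(x,Z)+\lambda^2\rho_2(x,Z)+\tilde O(\lambda^3),\qquad
\omega=p(Z)+\lambda\omega_1(x,Z)+\tilde O(\lambda^2). \tag{11}$$

At fixed $Z$ the fields $\rho_1,\rho_2,\omega_1$ are stationary functionals of the noise on $[x-\ell,x]$. They are $\tilde O(1)$ together with their $Z$-derivatives, and $\langle\rho_1\rangle=\langle\omega_1\rangle=0$. The function $p$ is bounded away from zero.

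In Model A, put $a=A\cdot\nabla F$ and $b=B\cdot\nabla F$, so that $s'=\delta a\nu+\delta^2b$. For $t\le\ell$ we have $s(x-t)-s(x)=-\delta a(Z(x))\int_{x-t}^x\nu+\tilde O(\delta^2)$. Property (ii) then gives Eq. (11) with $\omega_1=0$ and

$$\rho_1=-a\,c(F)\,\nu(x),\qquad
\rho_2=-b\,c(F)+ia^2\nu(x)\int_0^\ell dt\,K_{--}(F,t)\int_{x-t}^x\nu . \tag{12}$$

In Model B the noise is $\zeta$ and there is no variable $Z$. By (i), we may freeze the slope to the left of $x-\ell$ with an error smaller than any power of $\lambda$. The matrix in Eq. (9) is then stationary. By (iii), it equals $\mathrm{diag}(ik_1,-ik_1)+O(\lambda)$, and $\rho=\lambda\rho_B+O(\lambda^2)$, where

$$\rho_B=-\zeta'(x)\left[\frac{\zeta(x)}{2k_1^2}+i\int_0^\infty K_{--}(0,t)\,[\zeta(x-t)-\zeta(x)]\,dt\right]. \tag{13}$$

Conjugation by a constant $SU(1,1)$ matrix $1+O(\lambda)$ diagonalizes the mean of this stationary matrix. It changes $T$ only by a factor $1+O(\lambda)$. After the conjugation, Eq. (11) holds with $p=k_1+O(\lambda)$, $\rho_2=0$ and $\rho_1=\rho_B-\langle\rho_B\rangle+O(\lambda)$.

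Now apply $M$ to the vector $(e^{i\phi_0/2},e^{-i\phi_0/2})$, with $\phi_0$ uniformly distributed and independent of the profile. Write the first component of the result as $e^{h+i\phi/2}$. Then

$$h'=\mathrm{Re}(\rho e^{-i\phi}),\qquad \phi'=2\omega+2\,\mathrm{Im}(\rho e^{-i\phi}),\qquad h(0)=0. \tag{14}$$

We claim that for any smooth $G(h,Z)$ whose derivatives of orders one to three are bounded,

$$\langle G\rangle\Big|_0^L=\lambda^2\int_0^L\left\langle\left[\mathcal G+\gamma(Z)\left(\tfrac12\partial_h+\tfrac14\partial_h^2\right)\right]G\right\rangle dx+\tilde O(\lambda)+L\,\tilde O(\lambda^3), \tag{15}$$

where

$$\mathcal G=\tfrac12S(0)(A\cdot\nabla)^2+B\cdot\nabla,\qquad
\gamma(Z)=\int\langle\rho_1(t,Z)\rho_1^*(0,Z)\rangle e^{-2ip(Z)t}dt . \tag{16}$$

In Model B the terms containing $A$ and $B$ are absent.

To prove this, put $Y=(h,Z,\phi)$ and $\ell'=\ell+r$. Let $\Pi_t$ denote the free rotation $\phi\to\phi+2p(Z)t$, and define

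$$U_1(x)=\mathrm{Re}(\rho_1e^{-i\phi})\partial_h+\nu A\cdot\nabla+2[\omega_1+\mathrm{Im}(\rho_1e^{-i\phi})]\partial_\phi,$$

$$U_2(x)=\mathrm{Re}(\rho_2e^{-i\phi})\partial_h+B\cdot\nabla .$$

Then $dG/dx=\lambda U_1G+\lambda^2U_2G+\tilde O(\lambda^3)$. The interval $x<3\ell'$ contributes $\tilde O(\lambda)$ to Eq. (15). For larger $x$ there are four steps.

*Step 1.* Consider $(U_1(x)G)(\Pi_tY(x-t))$ for $0\le t\le\ell'$. At $t=\ell'$ its mean is zero, because $Y(x-\ell')$ is independent of the noise on $[x-\ell,x]$. Its $t$-derivative is

$$-\lambda\,\big[U_1(x-t)\big((U_1(x)G)\circ\Pi_t\big)\big](Y(x-t))+\tilde O(\lambda^2).$$

Integrate over $t$ and use $Y(x-t)=\Pi_{-t}Y(x)+\tilde O(\lambda)$. This gives $d\langle G\rangle/dx=\lambda^2\langle\Psi(Y(x))\rangle+\tilde O(\lambda^3)$, with

$$\Psi=U_2(x)G+\int_0^{\ell'}\big[U_1(x-t)\big((U_1(x)G)\circ\Pi_t\big)\big]\circ\Pi_{-t}\,dt .$$

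*Step 2.* The function $\Psi$ has Lipschitz constant $\tilde O(1)$ and depends on the noise on $[x-\ell'-\ell,x]$ only. Its argument $Y(x)$ differs by $\tilde O(\lambda)$ from $\Pi_{2\ell'}Y(x-2\ell')$, which is independent of that noise. With an error $\tilde O(\lambda)$ we may therefore replace $\Psi$ by its noise average at fixed $Y$. This average does not depend on $x$ and has the form $\sum_{|n|\le2}f_n(h,Z)e^{in\phi}$.

*Step 3.* For $n\ne0$,

$$f_ne^{in\phi}=\frac{d}{dx}\,\frac{f_ne^{in\phi}}{2inp}+\tilde O(\lambda).$$

These harmonics thus contribute only to the remainder in Eq. (15).

*Step 4.* It remains to find $f_0$. Put $R(t)=\mathrm{Re}\,[\langle\rho_1(x)\rho_1^*(x-t)\rangle e^{-2ipt}]$. The $\partial_h$ part of $U_1(x-t)$ contributes $\frac12R\,\partial_h^2G$ to the zeroth harmonic of the integrand. The $\partial_\phi$ part contributes $R\,\partial_hG$, and the $\nabla$ part contributes $\langle\nu(t)\nu(0)\rangle(A\cdot\nabla)^2G$. The term $U_2G$ adds $B\cdot\nabla G$. Since $\int_0^{\ell'}R\,dt=\gamma/2$, Eq. (15) follows.

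In Model A, Eqs. (12) and (16) give

$$\gamma(Z)=(A\cdot\nabla F)^2\,c^2(F)\,S\big(2p(F)\big). \tag{17}$$

In Model B we have $\gamma=\gamma_B+\tilde O(\lambda)$, where $\gamma_B$ is the spectral density of $\rho_B$ at the wavenumber $2k_1$. It is evaluated in Appendix B.

## V. Conductance distribution and moments

Put $u=2/T-1$. Then $e^{2h}=u+\sqrt{u^2-1}\cos(\phi_0-\text{const})$. Averaging over $\phi_0$ alone, denoted by a bar, gives

$$\overline h=-\tfrac12\ln T,\qquad \overline{e^{2\alpha h}}=P_\alpha(u). \tag{18}$$

The second equality is Laplace's integral for the Legendre function. With $G=h$, Eq. (15) now yields, for every $L$,

$$-\langle\ln T(L)\rangle=\lambda^2\int_0^L\langle\gamma(Z(x))\rangle\,dx+\tilde O(\lambda)+L\,\tilde O(\lambda^3). \tag{19}$$

For the distribution, let $\lambda\to0$ with $t_0=\lambda^2L$ fixed, and assume that $Z(0)$ converges in law. Let $Z_t$ be the diffusion with generator $\mathcal G$ and this limiting initial law. Define the optical thickness

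$$\tau=\int_0^{t_0}\gamma(Z_t)\,dt . \tag{20}$$

In Model B it is simply $\tau=\gamma_Bt_0$.

Include $t=\lambda^2x$ among the components of $Z$. For real $w$, take $G=e^{iwh}f(t,Z)$, where

$$f(t,Z)=\left\langle\exp\left[\left(\frac{iw}2-\frac{w^2}4\right)\int_t^{t_0}\gamma(Z_{t'})\,dt'\right]\ \Bigg|\ Z_t=Z\right\rangle .$$

When the coefficients are smooth and bounded with all derivatives, this Feynman–Kac function has bounded derivatives and solves the backward equation. No ellipticity is needed [18]. The integral term of Eq. (15) therefore vanishes in the limit, and

$$\langle e^{iwh(L)}\rangle\to\langle e^{(iw/2-w^2/4)\tau}\rangle .$$

Thus $h(L)$ converges in law to a variable which, given $\tau$, is Gaussian with mean and variance both equal to $\tau/2$.

Equation (18) gives $\langle e^{-2h}\rangle=1$, so $e^{-h}$ is uniformly integrable. For real $\kappa$ it follows that

$$\langle P_{-1/2+i\kappa}(u)\rangle=\langle e^{(-1+2i\kappa)h}\rangle\to\langle e^{-(1/4+\kappa^2)\tau}\rangle . \tag{21}$$

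The left-hand side is the Mehler–Fock transform, which determines a probability measure on $[1,\infty)$ [19]. The laws of $u$ are tight by Eq. (19), so they converge.

The function $e^{-(1/4+\kappa^2)\tau}$ is the transform of the standard one-dimensional distribution $\mathcal P(u,\tau)$ [13,20]. That distribution solves $\partial_\tau\mathcal P=\partial_u(u^2-1)\partial_u\mathcal P$ and is concentrated at $u=1$ when $\tau=0$. Consequently

$$\text{law of }u\ \to\ \langle\mathcal P(u,\tau)\rangle_\tau,\qquad
\langle T^n\rangle\to\left\langle\int_1^\infty\mathcal P(u,\tau)\left(\frac2{u+1}\right)^ndu\right\rangle_\tau,\quad n>0. \tag{22}$$

## VI. Results and discussion

**Finite slopes.** For a stationary profile of Model A, Eqs. (8), (17) and (19) give the main result:

$$\left|\langle\ln T(L)\rangle+\frac L{L_b}\right|\le C(\delta+\delta^3L)\,|\ln\delta|^C\qquad\text{for all }L,$$

$$\boxed{\ \frac1{L_b}=\delta^2\left\langle\frac{(A\cdot\nabla F)^2\,s^2}{4(k_1^2-s^2)^2}\left(\frac{\sin\pi ms}{\pi ms}\right)^2S\!\left(2\sqrt{(1+s^2)(k_1^2-s^2)}\right)\right\rangle\ } \tag{23}$$

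The localization length in the convention of Ref. [2] is $4L_b$. No expansion in the slope has been made.

The sine factor has no zeros in the single-mode range, since $1-m^2s^2=g(1-k^2s^2/g^2)>0$ for $k<2$. The factor $(k_1^2-s^2)^{-2}$ diverges where the channel closes, so Eq. (2) is the natural boundary of the result.

To see that both conditions (1) are removed, take $S(0)>0$, $2s_1<k_1$, and

$$\vartheta'=\delta\nu,\qquad \eta'=\delta^2(s_1\sin\vartheta-\eta),\qquad \xi=\eta/\delta^2 .$$

Choose $\vartheta(0)$ uniform and independent of $\nu$, and let $\eta$ be the solution bounded on the whole axis. This is Model A with $Z=(\vartheta,\eta)$; the coefficients may be cut off outside the invariant region $|\eta|\le s_1$. The height $\xi$ is stationary, with $R_c\sim\delta^{-2}$ and $\sigma\sim s_1\delta^{-2}$. As $\delta\to0$, the ratio $\sigma/R_c$ stays of order $s_1$ and the Fresnel parameter $\sigma^2/R_cd$ tends to infinity.

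**Failure of one-parameter scaling.** A simpler example is $s=s_1\sin\vartheta$ with any $0<s_1<k_1$. Here

$$\frac1{L_b}=\delta^2s_1^2\int_0^{2\pi}\frac{d\vartheta}{2\pi}\cos^2\vartheta\;c^2(s_1\sin\vartheta)\,S\big(2p(s_1\sin\vartheta)\big).$$

This is positive, because $S$ is analytic and not identically zero. The function $\gamma(\vartheta)$ is not constant and the limiting $\vartheta$ is a Brownian motion, so $\tau$ is random, with mean $L/L_b$.

By Eq. (21) and the uniqueness of the Laplace transform, the law (22) then differs from $\mathcal P(u,\tau_0)$ for every constant $\tau_0$. In particular, the inequalities of Fatou and Jensen give

$$\liminf_{\delta\to0}\langle T^{-1}\rangle\ge\tfrac12\left(1+\langle e^{2\tau}\rangle\right)>\tfrac12\left(1+e^{2L/L_b}\right).$$

The last expression is the mean resistance of Ref. [2]. At finite slopes the local scattering rate fluctuates on the scale of $L_b$ itself, so no redefinition of $L_b$ restores the one-parameter law.

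**Mild slopes.** For Model B, Eq. (19) and Appendix B give

$$\left|\langle\ln T(L)\rangle+\frac L{L_b}\right|\le C(\varepsilon^2+\varepsilon^6L)\,|\ln\varepsilon|^C,$$

$$\frac1{L_b}=\frac1{4k_1^2}\int\left[\langle V(x)V^*(0)\rangle-|\langle V\rangle|^2\right]e^{2ik_1x}dx . \tag{24}$$

The effective potential is $V(x)=s(x)\int\mathcal K(t)s(x-t)\,dt$, where $\int\mathcal K(t)e^{iqt}dt=\Lambda(q-k_1)$ and

$$\Lambda(q)=\frac{4\beta\cot(\pi\beta/2)}{\pi(q^2-k_1^2)},\qquad \beta=\sqrt{k^2-q^2}. \tag{25}$$

The limiting distribution is $\mathcal P(u,L/L_b)$.

As a check, $\Lambda(\pm k_1)=1$, so a slowly varying slope scatters as the potential $s^2$. Equation (24) is then the spectrum of $ss'/2k_1^2$ at $2k_1$, which agrees with the small-$s$ form of Eq. (23).

Equation (24) contains the fourth cumulant of the slope at the same order as the pair contractions. If $\xi$ is stationary with spectrum $\sigma^2W(q)$, the pair contractions alone give, in ordinary units,

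$$\frac1{L_b}\bigg|_{\rm pair}=\frac{8\pi^4\sigma^4}{k_1^2d^6}\int\frac{dq}{2\pi}\,\beta^2\cot^2\!\left(\frac{\beta d}2\right)W(q-k_1)W(q+k_1). \tag{26}$$

This is the rate of Ref. [2] with its mode series summed. The factor $\beta\cot(\beta d/2)$ is the usual response of a straight guide to odd boundary data, as in small-height perturbation theory [21].

The closed form changes one conclusion of Ref. [2]. For $R_c\ll d$, that paper estimated $L_0/L_b\sim(\sigma/R_c)^2(d/R_c)^2$, which can be large. This estimate corresponds to $\Lambda\sim1$ at $q\sim1/R_c$. In fact $\Lambda\simeq4/(|q|d)$ there, because the evanescent modes cancel the direct square-gradient term.

Take the correlator $\exp(-x^2/2R_c^2)$ used in Ref. [2], and the one-edge rate $L_0^{-1}=\pi^4\sigma^2W(2k_1)/k_1^2d^6$ [1,5]. The integral in Eq. (26) is asymptotic to $\sqrt\pi/2R_c$, and

$$L_0/L_b\simeq2\sqrt2\,(\sigma/R_c)^2,\qquad R_c\ll d. \tag{27}$$

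By the formula of Ref. [2] itself, mild small-scale asperities therefore scatter much less in a CCB strip than in a strip with one rough edge.

**Range of validity.** The proofs require bounded noise with finite memory. A strictly Gaussian profile is unbounded, so for it Eqs. (26) and (27) evaluate the perturbative rate without the error bound. Slopes beyond the cut-off (2), and finite slopes combined with large curvature, are not covered. The bounds for Models A and B are not claimed to be uniform in the crossover between them. If the leading coefficient in Eq. (23) or (24) vanishes, only an upper bound on the rate remains.

## Appendix A: Elimination of the evanescent modes

Let $X_\mu$ and $X'_\mu$ be the spaces with the norms $\|e^{\mu x}\psi\|_{H_0^1}$ and $\|e^{\mu x}f\|_{H^{-1}}$. We first show that $\mathcal L_s:X_\mu\to X'_\mu$ has a uniformly bounded inverse when $|s|\le s_*$, $|s'|\le\delta_0$, and $\delta_0$ is small.

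For constant $s$, the substitution $x_\parallel=\sqrt g\,x+sy/\sqrt g$ turns $\mathcal L_s$ into $-\partial_\parallel^2-g\partial_y^2-k^2$. The weight equals $e^{\mu x_\parallel/\sqrt g}$ up to a smooth positive function of $y$. The Fourier symbol of the conjugated operator is

$$(q+i\mu/\sqrt g)^2+n^2g-k^2,\qquad n\ge1 .$$

Its imaginary part vanishes only at $q=0$. There it is negative for $n=1$ and positive for $n\ge2$. Its modulus is thus at least a constant times $q^2+n^2$, which proves the claim in this case.

For variable $s$, put $\tilde{\mathcal L}=e^{\mu x}\mathcal L_se^{-\mu x}$. Take a smooth partition $\sum_n\chi_n^2=1$ with $\chi_n=\chi(x/R-n)$, $\chi$ compactly supported, and $R=\delta_0^{-1/2}$. Let $\tilde{\mathcal L}_n$ be the operator with the constant slope $s(nR)$. Then

$$\tilde{\mathcal L}\sum_n\chi_n\tilde{\mathcal L}_n^{-1}\chi_n=1+\sum_n\left([\tilde{\mathcal L},\chi_n]+\chi_n(\tilde{\mathcal L}-\tilde{\mathcal L}_n)\right)\tilde{\mathcal L}_n^{-1}\chi_n .$$

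The operator in parentheses has norm $O(R^{-1}+\delta_0R)$ from $H_0^1$ to $H^{-1}$. The supports have bounded overlap, so the last sum has norm $O(\delta_0^{1/2})$ on $H^{-1}$. This gives a right inverse. The same argument for the transposed operator, which has the weight $-\mu$, gives injectivity.

We choose $\delta_0$ suitable for both $\mu$ and $\mu/2$. Place the cut at the origin, so that $s=s_0$ for $x\ge0$. Suppose $f\in X'_{\mu/2}$ is supported in $x\le0$. The corresponding solution in $X_{\mu/2}$ consists, in the right lead, of decaying closed modes. It therefore lies in $X_\mu$, and the two inverses agree on $f$.

With $Q=\mathcal L_s-\mathcal L_{s_0}$ and $e=e^\pm_{s_0}$, the solutions used in Sec. III are

$$\psi=e+v,\qquad v=-\mathcal L_s^{-1}Qe . \tag{A1}$$

The weight excludes open modes in $v$ on the right, and growing closed modes on the left. Uniqueness follows from injectivity. Equation (A1) also shows that $v$ depends continuously in $X_\mu$ on the position of the cut. By Eq. (7), $H$ is a sum of bounded linear and bilinear forms in $v^\pm\in X_\mu$.

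*Property (i).* If $s=\tilde s$ on $[-\ell,\infty)$, then $v-\tilde v=-\mathcal L_s^{-1}(\mathcal L_s-\mathcal L_{\tilde s})\tilde\psi$. On $x<0$ the function $\tilde\psi$ is bounded in the $X_{\mu/2}$ norm. The source is supported in $x\le-\ell$, so its $X'_\mu$ norm is $O(e^{-\mu\ell/2})$.

*Property (ii).* Here $|s-s_0|\le C\delta|x|$. Hence $Qe=O(\delta)$ in $X'_{\mu/2}$, and $Q$ has norm $O(\delta)$ from $X_{\mu/2}$ to $X'_\mu$. It follows that

$$v=-\mathcal L_{s_0}^{-1}Qe+\mathcal L_s^{-1}Q\mathcal L_{s_0}^{-1}Qe=-\mathcal L_{s_0}^{-1}Q_1e+O(\delta^2),$$

where $Q_1$ is the part of $Q$ linear in $s-s_0$. The resulting linear part of $H$ is bounded by $C\|e^{\mu x/2}(s-s_0)\|_{L^2}$. The same holds for its derivatives with respect to $s_0$ at fixed $s-s_0$, since $\mathcal L_{s_0}^{-1}$ is smooth in $s_0$ and the derivatives of $e$ grow only polynomially in $x$. The Riesz theorem gives the kernel $K$.

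*Property (iii).* For $s=\varepsilon\zeta$, Eq. (A1) shows that $H$ is smooth in $\varepsilon$, with bounds uniform in the realization. The reflection $y\to-y$ changes the signs of $s$ and $\dot E$, and takes $e^\pm_s$ to $e^\pm_{-s}$. Thus $H$ is odd in $\varepsilon$. Its linear term is the one just found, taken at $s_0=0$.

## Appendix B: The backscattering length at mild slopes

First let $s=\varepsilon\zeta$ have a fixed compact support, and write $\hat s(q)=\int s\,e^{iqx}dx$. We compute the reflection in two ways. Equation (9) gives

$$|N_{-+}|=\varepsilon^2\left|\int\rho_B\,e^{-2ik_1x}dx\right|+O(\varepsilon^4). \tag{B1}$$

Next apply Eq. (4) to $e=e_0^+$ and $\psi^+$, with the phase of $\psi^+$ matched to $e$ on the right. Let $Q_1,Q_2$ be the parts of the form $\int(E_s-E_0)dx$ that are linear and quadratic in $s$. By parity in $y$, the form $Q_1$ couples $e$ only to the closed modes $\sqrt{2/\pi}\sin ny$ with even $n$. Equation (A1) then gives

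$$|N_{-+}|=\left|Q_2(e,e)-Q_1(e,\mathcal L_0^{-1}Q_1e)\right|+O(\varepsilon^3).$$

The required matrix elements are

$$Q_2(e,e)=\frac1{2k_1}\int\frac{dq}{2\pi}\,\hat s(k_1+q)\hat s(k_1-q),$$

$$Q_1\!\left(e,\sqrt{2/\pi}\,e^{iqx}\sin ny\right)=\pm\frac{i}{\sqrt{2k_1}}\,\frac{4n}{\pi(n^2-1)}\,(q-k_1)\,\hat s(k_1+q),$$

where the sign depends only on $n$. On mode $n$ the operator $\mathcal L_0^{-1}$ has the symbol $(q^2+n^2-k^2)^{-1}$. Therefore

$$|N_{-+}|=\frac1{2k_1}\left|\int\frac{dq}{2\pi}\,\Lambda(q)\,\hat s(k_1+q)\hat s(k_1-q)\right|+O(\varepsilon^3), \tag{B2}$$

$$\Lambda=1-\frac{16}{\pi^2}\sum_{n=2,4,\dots}\frac{n^2(1-\beta^2)}{(n^2-1)^2(n^2-\beta^2)} .$$

This is the series of Ref. [2]. Its general term equals

$$\frac1{(n^2-1)^2}+\frac{\beta^2}{1-\beta^2}\left(\frac1{n^2-\beta^2}-\frac1{n^2-1}\right).$$

The sums over even $n\ge2$ are

$$\sum\frac1{n^2-1}=\frac12,\qquad \sum\frac1{(n^2-1)^2}=\frac{\pi^2-8}{16},\qquad \sum\frac1{n^2-\beta^2}=\frac1{2\beta^2}-\frac{\pi}{4\beta}\cot\frac{\pi\beta}2 .$$

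Together with $1-\beta^2=q^2-k_1^2$, they give Eq. (25).

The function $\Lambda$ is analytic for $|\mathrm{Im}\,q|<\sqrt{4-k^2}$ and is $O(1/|q|)$ at infinity. Hence $e^{\mu|t|}\mathcal K\in L^2$, and the integral in Eq. (B2) equals $\int Ve^{2ik_1x}dx$. Comparing the terms of order $\varepsilon^2$ in Eqs. (B1) and (B2), we obtain the identity

$$\varepsilon^2\left|\int\rho_Be^{-2ik_1x}dx\right|=\frac1{2k_1}\left|\int Ve^{2ik_1x}dx\right|.$$

Now apply it to a stationary $\zeta$ multiplied by a smooth cut-off supported in $[0,L]$ and equal to one on $[1,L-1]$. Both kernels $K$ and $\mathcal K$ decay exponentially. Each integral therefore differs from the integral of the corresponding stationary process over $[0,L]$ by an amount bounded in $L$. The mean values also contribute bounded terms, since $k_1\ne0$.

Squaring, averaging, dividing by $L$ and letting $L\to\infty$ identifies $\varepsilon^4\gamma_B$ with the right-hand side of Eq. (24).

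## References

[1] Makarov N M and Yurkevich I V 1989 *Sov. Phys.–JETP* **69** 628

[2] Makarov N M and Tarasov Yu V 1997 arXiv:cond-mat/9712107

[3] Makarov N M and Tarasov Yu V 2001 *Phys. Rev.* B **64** 235306

[4] Rendón M, Izrailev F M and Makarov N M 2007 *Phys. Rev.* B **75** 205404

[5] Rendón M, Izrailev F M and Makarov N M 2011 arXiv:1108.6109

[6] Dietz O *et al* 2012 arXiv:1205.3646

[7] Doppler J *et al* 2014 *New J. Phys.* **16** 053026

[8] Tarasov Yu V and Shostenko L D 2014 arXiv:1405.2698

[9] Alonso R, Borcea L and Garnier J 2011 arXiv:1111.1118

[10] Borcea L, Garnier J and Wood D 2017 *Commun. Math. Sci.* **15** 2327

[11] Kleespies F and Stollmann P 2000 *Rev. Math. Phys.* **12** 1345

[12] Borisov D and Veselić I 2010 arXiv:1010.0315

[13] Lifshits I M, Gredeskul S A and Pastur L A 1988 *Introduction to the Theory of Disordered Systems* (New York: Wiley)

[14] Asch M, Kohler W, Papanicolaou G, Postel M and White B 1991 *SIAM Rev.* **33** 519

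[15] Khasminskii R Z 1966 *Theory Probab. Appl.* **11** 390

[16] Papanicolaou G C and Kohler W 1974 *Commun. Pure Appl. Math.* **27** 641

[17] Kozlov V and Maz'ya V 1999 *Differential Equations with Operator Coefficients* (Berlin: Springer)

[18] Krylov N V 1995 *Introduction to the Theory of Diffusion Processes* (Providence: AMS)

[19] Helgason S 1984 *Groups and Geometric Analysis* (Orlando: Academic)

[20] Gertsenshtein M E and Vasil'ev V B 1959 *Theory Probab. Appl.* **4** 391

[21] Bass F G and Fuks I M 1979 *Wave Scattering from Statistically Rough Surfaces* (New York: Pergamon)
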